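# Isotropisation without acceleration of Bianchi VII₀ and Gowdy cosmologies in scalar-tensor theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a minimally coupled scalar field with a positive potential in the Gowdy cosmologies on the three-torus. These inhomogeneous models carry scalar waves and both polarisations of gravitational waves, and they contain the Bianchi types I and VII₀. The slope of the potential is measured by Fay's function $\ell$. For a class of potentials such that $\ell^2$ tends to a limit between 1 and 2, we prove that every expanding solution is future geodesically complete and isotropises in the sense of Collins and Hawking. The data may be arbitrarily large. The late expansion is decelerated, and the rescaled spatial metric converges to a flat one. For exponential potentials the bound is sharp: when $\ell^2\ge2$, no solution isotropises unless it is of Bianchi type I. It follows that the condition $\ell^2<1$, proposed as necessary for all curved class A models, is not necessary for type VII₀.

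## 1 Introduction

Whether a cosmological model becomes isotropic depends on its matter and on the class of geometries in which it evolves. Our matter is a minimally coupled scalar field $\phi$ with coupling function $\omega$ and potential $U$. Fay [1] studied it in the Bianchi class A models by means of the function
$$\ell=\phi\,U_\phi\,U^{-1}(3+2\omega)^{-1/2}.$$
For isotropisation with a non-negligible potential, which he calls class 1, he gave the necessary conditions $\ell^2<3$ in type I and $\ell^2<1$ in the curved types. The second means that the expansion accelerates. He also computed the asymptotic behaviours, assuming that the variables approach equilibrium fast enough.

Most theorems which prove isotropisation in the presence of curvature rely on acceleration. For homogeneous models, this is true of Wald's theorem [2] and of its extensions to exponential [3] and more general [4] potentials. Without symmetry, Ringström [5] proved the stability of power-law inflation, which corresponds to $\ell^2<1$. Large Gowdy data were treated by Andréasson and Ringström [6] with a cosmological constant, and by Radermacher [7] with a constant potential.

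Less is known for $\ell^2>1$. With an exponential potential, only the Bianchi types I, V, VII and IX can then isotropise [8]. Particular inhomogeneous families were examined in [9, 10]. For a perfect fluid in type VII₀, Wainwright, Hancock and Uggla [11] showed that the shear decays as long as the fluid is no stiffer than radiation. This suggests a threshold at $\ell^2=2$. The closest result to ours is due to Bernhardt [12]. For an exponential potential with $1<\ell^2<3/2$, he proved that the flat Friedmann solution on the torus is stable under small perturbations, with no symmetry assumed.

Here we assume Gowdy symmetry [13] and remove all smallness conditions. The new results are:

- isotropisation of every solution over the whole range $1<\ell^2<2$, for potentials which need not be exponential;
- a proof of the asymptotic behaviours, with no assumption on the speed at which a solution approaches equilibrium;
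- a converse for exponential potentials with $\ell^2\ge2$, including the critical value;
- a correction of the condition of [1] for Bianchi type VII₀.

Section 2 sets up the equations. Section 3 treats the range $1<\ell^2<2$ and Section 4 the steeper potentials. Section 5 returns to type VII₀ and to quintessence, and Section 6 concludes.

## 2 Background

### 2.1 Metric

We use the area $e^{2s}$ of the symmetry orbits to define the time $s$:
$$\mathbf g=-h^{-2}ds^2+A^2dx^2+e^{2s}\gamma,\qquad \gamma=e^P(dy+Q\,dz)^2+e^{-P}dz^2. \tag{1}$$
The coordinates $x,y,z$ have period $2\pi$. The functions $h>0$, $A>0$, $P$, $Q$ and the scalar field depend on $(s,x)$. By a *solution* we mean one evolved from smooth data on a surface $s=s_0$, with $s$ increasing to the future.

### 2.2 Action

The Lagrangian of [1] is $R-(3/2+\omega)\phi^{-2}(\partial\phi)^2-U$, with $3+2\omega>0$ and $U>0$. Setting $d\varphi=(3/2+\omega)^{1/2}d\phi/\phi$ and $V=U/2$ turns it into $R-(\partial\varphi)^2-2V$. We take $V$ smooth and positive on $\mathbb R$, and put
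$$\lambda=-V_\varphi/V,\qquad \ell=\lambda/\sqrt2,\qquad \nu=3-\ell^2 .$$
This $\ell$ is Fay's function up to its sign.

### 2.3 Field equations

The pair $Z=(P,Q)$ is a point of the hyperbolic plane $\mathbb H^2$ with metric $\frac12(dP^2+e^{2P}dQ^2)$. Thus $X=(\varphi,Z)$ takes values in $\mathcal M=\mathbb R\times\mathbb H^2$. We write $\langle\,,\rangle$, $|\cdot|$ and $\nabla$ for the metric, norm and connection of $\mathcal M$, and $\mathbf e$ for the parallel unit vector $\partial_\varphi$. With
$$n=Ah,\qquad c=1/n,\qquad v=V/h^2,$$
the field equations are
$$\partial_s\ln n=v-2,\qquad \partial_s\ln h^2=v-3-\tfrac12\big(|X_s|^2+c^2|X_x|^2\big),\qquad \partial_x\ln h^2=-\langle X_s,X_x\rangle, \tag{2}$$
$$\nabla_s(nX_s)+2nX_s-\nabla_x(cX_x)=\lambda nv\,\mathbf e. \tag{3}$$
These are the equations of [7] with vanishing twist, the time variable there being $e^{2s}$. It is proved in [7] that, for any smooth $V\ge0$, smooth data have a unique smooth solution defined for all $s\ge s_0$.

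Let $D_\pm=\partial_s\pm c\,\partial_x$. We call their integral curves $\pm$ *rays*, and write $\nabla_\pm$ for the covariant derivatives along them. Define
$$u=X_s-\lambda\mathbf e,\qquad f_\pm=cX_x\pm u,\qquad \varepsilon=\tfrac12\big(|u|^2+c^2|X_x|^2\big)=\tfrac14\big(|f_+|^2+|f_-|^2\big).$$
For constant $\lambda$, this shift of the scalar field is the one used in [9]. Since $c_s=(2-v)c$, equations (2) and (3) give
$$\nabla_\mp D_\pm X=(1-v)D_\pm X-D_\mp X+\lambda v\,\mathbf e, \tag{4}$$
$$\nabla_\mp f_\pm=(1-v)f_\pm+f_\mp\mp\lambda_\varphi(D_\mp\varphi)\,\mathbf e, \tag{5}$$
$$D_\pm\ln v=\nu-v+\tfrac12|f_\pm|^2,\qquad \partial_s\ln v=\nu-v+\varepsilon,\qquad \partial_x\ln v=\langle u,X_x\rangle. \tag{6}$$

Integrals in $x$ are over one period unless stated otherwise. The circumference of the Universe in units of $1/h$ is $L=\int n\,dx$. A bar denotes the mean $\bar F=L^{-1}\int nF\,dx$, and a dot denotes $d/ds$. By (2),
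$$\dot L=(\bar v-2)L,\qquad \frac{d\bar F}{ds}=\overline{F_s}+\overline{(v-\bar v)(F-\bar F)}. \tag{7}$$
The letter $C$ stands for constants which may depend on the solution.

### 2.4 Definition of isotropisation

Put $\sigma=\partial_s\ln A-1$. From (2),
$$2\sigma=v-3+\tfrac12\big(|X_s|^2+c^2|X_x|^2\big)=v-\nu+\varepsilon+\lambda\langle u,\mathbf e\rangle. \tag{8}$$
The surfaces of constant $s$ have Hubble rate $H=h(1+\sigma/3)$, which is positive because $\sigma\ge-3/2$. The norm $\Sigma$ of their shear, divided by $H$, satisfies
$$\Sigma^2=\frac{\frac23\sigma^2+|Z_s|^2}{(1+\sigma/3)^2}. \tag{9}$$
Following Collins and Hawking [14], as does [1], we say that a solution *isotropises* if, uniformly in $x$ as $s\to\infty$:

1. the volume element $Ae^{2s}$ diverges;
2. the ratio of the energy flux to the energy density tends to zero;
3. $\Sigma\to0$;
4. the spatial metric, rescaled to unit determinant, converges to a Riemannian metric.

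### 2.5 Method

We first bound the variables along rays, a technique which goes back to Moncrief [15]. We then study the total variation of $X$. For a scalar unknown and constant $\lambda$, the system for $nf_\pm$ is a telegraph system of Goldstein–Kac type [16], which contracts the $L^1$ norm. The main step is to show that this norm tends to zero, although the target is curved and the speed of light is itself an unknown. Once $L$ is small, the rates follow from a corrected energy of the kind used by Ringström [17] in vacuum.

## 3 Potentials with $1<\ell^2<2$ at infinity

### 3.1 Assumptions and first bounds

In this section we assume:

- **(H1)** $0<\inf_{\mathbb R}\ell\le\sup_{\mathbb R}\ell<\sqrt2$.
- **(H2)** On $[0,\infty)$, $|\ell_\varphi|$ is bounded by a non-increasing integrable function of $\varphi$.
- **(H3)** The limit $\ell_0=\lim_{\varphi\to\infty}\ell$, which exists by (H2), satisfies $\ell_0^2>1$.

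These conditions concern only the potential. We write $\lambda_0=\sqrt2\,\ell_0$ and $\nu_0=3-\ell_0^2\in(1,2)$.

**The variables are bounded.** By (6), $\partial_s(1/v)\le1-\nu/v$. Since $\inf\nu>1$, there are $\kappa>0$ and $s_1$ such that $v\ge1+\kappa$ for $s\ge s_1$.

Let $F=|D_+X|$. We have $\lambda<2$ and $|D_-X|\le|f_-|+2$. Wherever $F\ge1$, equations (4) and (6) give
$$v^{1/3}D_-\big(v^{-1/3}F\big)\le-\Big[\tfrac23(v-1)+\tfrac13(\nu-1)\Big]F+|f_-|-\tfrac16F|f_-|^2+2+2v\le-\tfrac23(v-1)F+6v .$$
The right side is negative when $F>9(1+\kappa)/\kappa$. As $F\ge v^{-1/3}F$, the function $v^{-1/3}F$ is bounded. The same holds with $D_-X$ in place of $D_+X$, so $\varepsilon\le Cv^{2/3}$. Then $\partial_s\ln v\le3-v+Cv^{2/3}$, which bounds $v$. Hence
$$1+\kappa\le v\le C,\qquad |f_\pm|\le C\qquad(s\ge s_1). \tag{10}$$

**The field rolls to infinity.** Put $\lambda_1=\inf\lambda>0$, $\xi=\varphi-\lambda_1s$ and $\xi_\pm=\xi+D_\pm\xi$. The $\varphi$ component of (4) gives
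$$D_\mp\xi_\pm=(v-1)(\xi-\xi_\pm)+(\lambda-\lambda_1)v,\qquad \partial_s\xi=\tfrac12(\xi_++\xi_-)-\xi .$$
Consider $\min_x\min(\xi,\xi_+,\xi_-)$. Wherever one of the three functions attains this minimum, its $x$ derivative vanishes, and its $s$ derivative is non-negative because $v\ge1$. The minimum is therefore non-decreasing, and $\varphi\ge\lambda_1s-C$.

It follows that $\lambda\to\lambda_0$ uniformly. After increasing $s_1$ and decreasing $\kappa$, we have for $s\ge s_1$
$$\nu\le2-\kappa,\qquad \big|\lambda_\varphi(\varphi(s,x))\big|\le\delta(s), \tag{11}$$
where $\delta$ is non-increasing and integrable. The last term of (5) is thus $O(\delta)$. The inequality for $1/v$ now also gives $\liminf_{s\to\infty}\min_xv\ge\nu_0$.

### 3.2 Study of the inhomogeneities

**The total variation.** Let $\hat f_\pm=f_\pm/|f_\pm|$, with $\hat f_\pm=\mathbf e$ where $f_\pm=0$. Define
$$m=|f_+|+|f_-|,\qquad \mathfrak d=m\big(1-\langle\hat f_+,\hat f_-\rangle\big)=\tfrac12m\,|\hat f_+-\hat f_-|^2,$$
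$$\mathcal T=\int nm\,dx,\qquad \mathcal D=\int n\mathfrak d\,dx .$$
The functions $|f_\pm|$ are locally Lipschitz, and $D_\mp|f_\pm|=\langle\nabla_\mp f_\pm,\hat f_\pm\rangle$ almost everywhere on each ray. From (2) and (5),
$$\partial_s(n|f_\pm|)\mp\partial_x|f_\pm|=n\big(\langle f_\mp,\hat f_\pm\rangle-|f_\pm|\big)+O(\delta n).$$
Adding the two equations gives
$$\partial_s(nm)-\partial_x\big(|f_+|-|f_-|\big)=-n\mathfrak d+O(\delta n),\qquad \dot{\mathcal T}=-\mathcal D+O(\delta L). \tag{12}$$

Let $M=\int nv\,dx\ge L$. Since $\partial_s(nv)=nv(\nu-2+\varepsilon)$ and $v\varepsilon\le Cm$,
$$\dot M\le-\kappa M+C\mathcal T. \tag{13}$$
Thus $L(s)\le C(1+\sup_{[s_1,s]}\mathcal T)$. Insert this in (12) and apply Gronwall's lemma, using that $\delta$ is integrable. We obtain
$$\mathcal T+L\le C,\qquad \int^\infty\mathcal D\,ds<\infty,\qquad \lim_{s\to\infty}\mathcal T\ \text{exists}. \tag{14}$$

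**Light goes round the Universe in a bounded time.** Lift $x$ to the real line. Consider an interval of length at most $2\pi$ at a time $s_2\ge s_1$. We call its future domain of dependence a *triangle*, and the interval its base. The left side of a triangle is a $+$ ray and its right side is a $-$ ray. We show that the two sides meet.

In (12), the flux through a $\pm$ ray is $2|f_\pm|\,ds$. Take a $\pm$ ray which starts on the base and stays in the triangle until a time $s_3$. Integrating (12) between this ray and the side of the opposite family gives
$$2\int_{s_2}^{s_3}|f_\pm|\,ds\le\mathcal T(s_2)+C\int_{s_2}^{s_3}\delta L\,ds\le C. \tag{15}$$

Let $x(s;x_0)$ be the $+$ ray issued from $(s_2,x_0)$, and let $J=n\,\partial x/\partial x_0$. Along it, $\ln(\partial x/\partial x_0)$ has derivative $c_x$ and $\ln n$ has derivative $v-2-c_x$. With (6), (10) and (11), this gives
$$D_+\ln J=v-2,\qquad D_+\ln(Jv)=\nu-2+\tfrac12|f_+|^2\le-\kappa+C|f_+|. \tag{16}$$
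By (15), $J(s)\le Ce^{-\kappa(s-s_2)}J(s_2)$ while the ray is in the triangle.

These rays cover the triangle. Its width $W(s)$, the integral of $n$ over its section at time $s$, therefore satisfies $W\le Ce^{-\kappa(s-s_2)}$. On the other hand,
$$\dot W=\int_{\rm section}(v-2)\,n\,dx-2. \tag{17}$$
After a bounded time we have $W\le1$ and $\dot W\le-1$. So there is a constant $S$ such that every triangle closes in a time less than $S$.

**The total variation tends to zero.** Fix a point $p=(s,x)$ with $s\ge s_1+S$, and follow its two rays into the past. By the previous step, their separation in $x$ reaches $2\pi$ in a time less than $S$. On the torus they therefore come from a common point $q$. Let $R_\pm$ be the two ray segments from $q$ to $p$, and put
$$\eta(s)=\delta(s-S)+\sup_{[s-S,\infty)\times S^1}|\lambda-\lambda_0|,$$
so that $\eta\to0$. At time $s$, the future cone of $q$ covers exactly one period. Integrating (12) over this cone gives
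$$\mathcal T(s)\le2\int_{R_+}|f_+|+2\int_{R_-}|f_-|+C\eta, \tag{18}$$
where integrals along rays are taken with respect to time.

Consider the map $Y=(\varphi-\lambda_0s,Z)$, for which $D_\pm Y=\pm f_\pm+O(\eta)$. The curves $Y(R_+)$ and $Y(R_-)$ have the same endpoints. We shall see that, when $\mathfrak d$ is small, they are almost geodesics arriving from opposite directions. In $\mathcal M$ this forces them to be short.

Let $\tau$ be the parallel unit field along $Y(R_+)$ which equals $\hat f_-$ at $p$. Let $\mu=\exp\int(v-1)$, integrated along $R_+$ from $q$, so that $1\le\mu\le C$. The function $\mu(|f_-|-\langle f_-,\tau\rangle)$ is non-negative at $q$ and zero at $p$. By (5), its derivative is $\mu\langle f_+,\hat f_--\tau\rangle+O(\eta)$. Hence
$$\int_{R_+}\mu\big(|f_+|-\langle f_+,\tau\rangle\big)\le\int_{R_+}\mu\big(|f_+|-\langle f_+,\hat f_-\rangle\big)+C\eta\le C\Big(\eta+\int_{R_+}\mathfrak d\Big).$$
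Since $\big|f_+-|f_+|\tau\big|^2=2|f_+|\big(|f_+|-\langle f_+,\tau\rangle\big)$, the Cauchy–Schwarz inequality gives
$$\int_{R_+}\big|f_+-|f_+|\tau\big|\le C\sqrt B,\qquad B=\eta+\int_{R_+}\mathfrak d+\int_{R_-}\mathfrak d. \tag{19}$$

Now let $\chi=\frac12\operatorname{dist}(\,\cdot\,,Y(q))^2$. The space $\mathcal M$ is complete, simply connected and of non-positive curvature, so $\chi$ is smooth and its Hessian is at least the metric. The Hessian is also bounded along $Y(R_\pm)$, because these curves have bounded length and $\mathcal M$ is homogeneous. Therefore
$$D_+\langle\nabla\chi,\tau\rangle=\nabla^2\chi(D_+Y,\tau)\ge|f_+|-C\big|f_+-|f_+|\tau\big|-C\eta .$$
Integrating from $q$, where $\nabla\chi=0$, and using (19), we get
$$\langle\nabla\chi,\hat f_-\rangle(p)\ge\int_{R_+}|f_+|-C\sqrt B .$$
On $R_-$ the velocity is $-f_-+O(\eta)$, and the same argument gives
$$\langle\nabla\chi,\hat f_+\rangle(p)\le-\int_{R_-}|f_-|+C\sqrt B .$$
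Subtracting these inequalities and using (18), we find
$$\mathcal T(s)^2\le C\,|\hat f_+-\hat f_-|^2(p)+CB .$$

Multiply by $nm$ at $p$ and integrate in $x$. To estimate the integral of $B$, extend both rays back to the time $s-S$. By the first equation of (16) and its analogue for $-$ rays, the ray flows change the measure $n\,dx$ by a bounded factor over this time. We obtain
$$\mathcal T(s)^3\le C\Big(\mathcal D(s)+\int_{s-S}^s\mathcal D\,ds'+\eta(s)\Big). \tag{20}$$
By (14), the right side has lower limit zero and the left side converges. Together with (13), this proves
$$\mathcal T\to0,\qquad L\to0. \tag{21}$$

### 3.3 Asymptotic behaviours

**An energy identity.** This step uses only that $v$ and $f_\pm$ are bounded, that $|\lambda_\varphi|\le\delta$ and that $L\to0$. It will serve again in Section 4. Put
$$\mathcal E=\int n\varepsilon\,dx,\qquad \Delta=\int|X_x|\,dx .$$
Then $\mathcal E+\Delta\le CL$ and $\Delta^2\le L\int c|X_x|^2dx\le2L\mathcal E$. The last equation of (6) gives $|v-\bar v|\le C\Delta$. From (5),
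$$\dot{\mathcal E}=-\int nv\varepsilon\,dx+\int n\big(c^2|X_x|^2-|u|^2\big)dx+O\big(\delta\sqrt{L\mathcal E}\big). \tag{22}$$

To average vectors, we realise $\mathbb H^2$ as a sheet of the hyperboloid $Z\cdot Z=-\frac12$ in Minkowski space $\mathbb R^{1,2}$. The symbol $\cdot$ also denotes the product on $\mathbb R\times\mathbb R^{1,2}$. Equation (3) becomes
$$\partial_s(nu)+2nu-\partial_x(cX_x)=2n\big(|Z_s|^2-c^2|Z_x|^2\big)Z-n\lambda_\varphi\varphi_s\,\mathbf e. \tag{23}$$
We shall differentiate only Lorentz invariant quantities. To estimate them at a given time, we use a Lorentz frame whose time axis passes through $Z(s,0)$, with Euclidean norm $\|\cdot\|$. In this frame $\|X-\bar X\|=O(\Delta)$, and the time component of $u$ is $O(\Delta)$. In particular $\bar u\cdot\bar u\ge-C\Delta^2$. For two points $Z,\tilde Z$ of the loop $Z(s,\cdot)$, we also have
$$Z\cdot(Z-\tilde Z)=\tfrac12(Z-\tilde Z)\cdot(Z-\tilde Z)=O(\Delta^2).$$

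Define $\Gamma=\int n\,u\cdot(X-\bar X)\,dx$. We differentiate it using (7) and (23), and integrate by parts. Since $|\lambda-\bar\lambda|\le\delta\Delta$, the estimates above give
$$\dot\Gamma=-2\Gamma+\int n\big(|u|^2-c^2|X_x|^2\big)dx-L\,\bar u\cdot\bar u+O(L\Delta^2)+O(\delta L\Delta).$$
Adding (22), we obtain
$$\frac d{ds}(\mathcal E+\Gamma)=-\int nv\varepsilon\,dx-L\,\bar u\cdot\bar u-2\Gamma+O(L\Delta^2)+O\big(\delta\sqrt{L\mathcal E}\big). \tag{24}$$

**Decay in the mean.** We have $|\Gamma|\le C\Delta\sqrt{L\mathcal E}\le CL\mathcal E$. So $G=(\mathcal E+\Gamma)/L$ equals $\bar\varepsilon\,(1+O(L))$. By (7) and (24),
$$\dot G\le-\big(2\min_xv-2-CL\big)G+C\delta\sqrt G .$$
For $0<b<2-\ell_0^2=\nu_0-1$, set
$$r_b(s)=e^{-bs}+\int_{s_1}^se^{-b(s-s')}\delta(s')\,ds'. \tag{25}$$
This function is integrable and tends to zero. It satisfies $\dot r_b=-br_b+\delta$. Because $\delta$ is non-increasing, $\delta\le Cr_b$ at late times. Eventually $\min v-1-CL>b$, and comparison gives
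$$\sqrt{\bar\varepsilon}\le Cr_b,\qquad \mathcal T\le CL\sqrt{\bar\varepsilon}\le CLr_b .$$

**Uniform decay.** A $-$ ray through a point $(s_2,x_2)$ is the right side of the triangle with base $[x_2-2\pi,x_2]$. At late times (17) gives $\dot W\ge-3$, so this triangle lasts at least a time $L(s_2)/3$. The first inequality of (15) then gives, along the ray,
$$\int_{s_2}^{s_2+L(s_2)/3}|f_-|\,ds\le CL(s_2)\,r_b(s_2)\le C\int_{s_2}^{s_2+L(s_2)/3}r_b\,ds .$$
Cut the ray into consecutive pieces of this kind, and integrate the inequality $D_-|f_+|\le-b|f_+|+|f_-|+C\delta$, which follows from (5). The result is
$$|f_+|\le Cr_b(s)+C\int_{s_1}^se^{-b(s-s')}r_b(s')\,ds'\le Cr_{b'}(s)\qquad(0<b'<b).$$
The same holds for $f_-$. As $b$ was arbitrary, $|f_\pm|\le Cr_b$ for every admissible $b$.

Next, by (6), the function $\zeta=\nu/v-1$ satisfies
$$\partial_s\zeta=-\nu\zeta+(\partial_s\nu-\nu\varepsilon)/v .$$
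Here $\nu>1>b$ and the last term is $O(r_b)$, so $\zeta=O(r_b)$. With (8) and (9), we conclude that
$$|u|+c|X_x|+|v-\nu|+|\sigma|+\Sigma\le Cr_b. \tag{26}$$

**The metric and the potential.** Since $r_b$ is integrable, $\ln A-s$ and $Z$ converge uniformly. The limit of $Z$ is independent of $x$ because $\Delta\to0$. The spatial metric multiplied by $e^{-2s}$ thus tends to $A_\infty(x)^2dx^2+\gamma_\infty$, with $A_\infty>0$ and $\gamma_\infty$ constant. This metric is flat in the coordinate $\int A_\infty dx$. The ratio of the energy flux to the energy density is at most $|c\varphi_s\varphi_x|/v=O(r_b)$. All four conditions of Section 2.4 hold.

By (2) and (26), $\partial_s\ln h=-\ell^2+O(r_b)$, and the oscillation of $\ln h$ in $x$ is $O(\Delta)$. Let $t$ be the proper time along a curve of fixed $(x,y,z)$. Then $d(1/h)/dt=-\partial_s\ln h\to\ell_0^2$, so $ht\to\ell_0^{-2}$. The behaviour of $V=vh^2$ follows.

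**Completeness.** Take a future causal geodesic with affine parameter $\varsigma$. Let $E$ and $\vec p$ be its energy and momentum for the normal observers, and let $k$ be their expansion tensor. Then
$$\frac{ds}{d\varsigma}=hE,\qquad \frac{dE}{d\varsigma}=-k(\vec p,\vec p)+E\,\vec p(\ln h).$$
At late times $k$ is positive by (26), so $d\ln E/ds\le c|\partial_x\ln h|\le Cr_b$. Thus $E$ is bounded. Since $h$ is bounded too, $\int ds/(hE)$ diverges.

### 3.4 Discussion and applications

We have proved the following.

**Theorem 1.** *Let the potential satisfy (H1)–(H3). Then every solution of the form (1) is future causally geodesically complete and isotropises. The spatial metric multiplied by $e^{-2s}$ converges uniformly to a flat metric. For every $0<b<2-\ell_0^2$, uniformly in $x$,*
$$\Sigma=O(r_b),\qquad \partial_s\varphi=\sqrt2\,\ell(\varphi)+O(r_b),\qquad \partial_s\ln h=-\ell(\varphi)^2+O(r_b),$$
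*where $r_b$ is the integrable function (25). In proper time,*
$$Ht\to\ell_0^{-2},\qquad e^s=t^{\,\ell_0^{-2}+o(1)},\qquad t^2V\to(3-\ell_0^2)\,\ell_0^{-4}.$$

The equations for $\varphi$ and $h$ are those which [1] derives by neglecting the departure from equilibrium. Here that departure is proved to be integrable.

As a first application, take $V=V_0e^{-\sqrt2\ell\varphi}$ with $1<\ell^2<2$. Then $\delta=0$ and $e^s\sim Ct^{p}$, where $p=\ell^{-2}\in(\frac12,1)$. The shear parameter $\Sigma$ is $O(t^{-\alpha})$ for every $\alpha<2p-1$. For $p>2/3$, this agrees with the rate at which the metric converges for the small perturbations of [12].

As a second application, take $V=(\varphi^2+a^2)^{k/2}e^{-\sqrt2\ell_0\varphi}$ with $1<\ell_0^2<2$. Then
$$\ell=\ell_0-\frac{k\varphi}{\sqrt2\,(\varphi^2+a^2)},$$
and (H1)–(H3) hold for $a$ large enough. Theorem 1 gives $\varphi=\sqrt2\ell_0s+O(\ln s)$, and so $\ell^2=\ell_0^2-k/s+O(s^{-2}\ln s)$. For $k\ne0$, the "variability assumption" of [1], that $\int(\ell^2-\ell_0^2)\,ds$ converges, fails. Every solution nevertheless isotropises, with $e^s\sim C(t\ln^kt)^{1/\ell_0^2}$.

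## 4 Exponential potentials with $\ell^2\ge2$

### 4.1 Study of the isotropic states

Now $\lambda$ is constant, $\delta=0$ and $\nu\le1$. Consider a solution which is not of Bianchi type I, and suppose that $\Sigma\to0$ uniformly. By (9), $\sigma\to0$ uniformly. By (8), $v$ and $f_\pm$ are then bounded.

**The circumference $L$ decays.** Put $I=\int_{s_0}^s\bar v\,ds'$, so that $L=Ce^{I-2s}$. The $\varphi$ component of (23) shows that $e^{2s}\int n\langle u,\mathbf e\rangle dx$ is constant. The mean of (8) is therefore
$$2\bar\sigma=\bar v-\nu+\bar\varepsilon+Ke^{-I}, \tag{27}$$
with $K$ constant. The increasing function $I$ is either bounded or divergent. If it diverges, (27) gives $\limsup\bar v\le\nu\le1$. In both cases $L\le Ce^{-s/2}$, and the identity (24) applies.

**A lower bound for the waves.** We remove the mean velocity from the energy and define
$$N=\tfrac12\int n\big(\|u-\bar u\|^2+c^2|X_x|^2\big)dx .$$
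Then $\Delta^2\le2LN$, and the estimates of Section 3.3 give
$$\mathcal E-\tfrac12L\,\bar u\cdot\bar u=N+O(L\Delta^2),\qquad \Gamma=\int n(u-\bar u)\cdot(X-\bar X)\,dx=O(LN). \tag{28}$$
Moreover $|\varepsilon-\frac12\bar u\cdot\bar u|\le C(\|u-\bar u\|+c|X_x|)$. Since $|v-\bar v|\le C\Delta$,
$$\int nv\varepsilon\,dx-\bar v\mathcal E=\int n(v-\bar v)\big(\varepsilon-\tfrac12\bar u\cdot\bar u\big)dx=O(LN). \tag{29}$$

To follow $\bar u\cdot\bar u$ in time we use the conserved charges of the hyperbolic plane, as in [17]. The exterior product of (23) with $Z$ shows that $e^{2s}\int n\,Z\wedge Z_s\,dx$ is constant. Let a tilde denote evaluation at $\tilde x$, and put
$$\mathcal K=\Big(\int n\langle u,\mathbf e\rangle dx\Big)^2-2\iint n\tilde n\Big[(Z\cdot\tilde Z)(Z_s\cdot\tilde Z_s)-(Z\cdot\tilde Z_s)(\tilde Z\cdot Z_s)\Big]dx\,d\tilde x .$$
The double integral is the Lorentz square of $\int n\,Z\wedge Z_s\,dx$, so $\dot{\mathcal K}=-4\mathcal K$. We also have $Z\cdot\tilde Z=-\frac12+O(\Delta^2)$ and $Z\cdot\tilde Z_s=(Z-\tilde Z)\cdot\tilde Z_s=O(\Delta)$. Hence
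$$\frac{\mathcal K}{L}=L\,\bar u\cdot\bar u+O(L\Delta^2),\qquad \frac d{ds}\frac{\mathcal K}{2L}=-(2+\bar v)\frac{\mathcal K}{2L}. \tag{30}$$

Set $\mathcal N=\mathcal E+\Gamma-\mathcal K/(2L)$. Equations (24) and (28)–(30) give
$$\mathcal N=\big(1+O(L)\big)N,\qquad \dot{\mathcal N}=\big(-\bar v+O(L)\big)\mathcal N .$$
As $L$ is integrable, at late times either $N$ vanishes identically or $Ne^{I}$ is bounded below by a positive constant.

In the first case $X_x=0$. By (2), $h$ and $\partial_s\ln A$ are then independent of $x$, and a change of the coordinate $x$ makes $A$ independent of $x$ too. The solution is of Bianchi type I at late times, hence at all times by uniqueness in the Cauchy problem. This was excluded.

So the second case holds. By (28) and $\bar u\cdot\bar u\ge-C\Delta^2$, we have $\mathcal E\ge N/2$ at late times. There is thus a constant $c_0>0$ such that
$$\bar\varepsilon\ge c_0\,e^{-2j},\qquad j=I-s. \tag{31}$$
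Since $\bar\varepsilon$ is bounded, $j\ge-C$.

**The case $\ell^2>2$.** Now $I$ diverges, and (27) gives $\limsup\bar v\le\nu<1$. Then $j\to-\infty$, a contradiction.

**The case $\ell^2=2$.** Here (27) and (31) give
$$2\bar\sigma\ge\frac{dj}{ds}+c_0e^{-2j}-Ce^{-s}.$$
Suppose that condition 4 of Section 2.4 holds. The rescaled metric has $xx$ component $(Ae^{-s})^{4/3}$, so $\ln A-s$ is bounded. By (7), the mean of this function has derivative $\bar\sigma+O(L)$. Hence $\int^s\bar\sigma\,ds'$ is bounded, and
$$j(s)+c_0\int^se^{-2j}\,ds'\le C .$$
This bounds $j$ from above, so the integral diverges. Since $j\ge-C$, we again have a contradiction.

### 4.2 Discussion

Combining this with Theorem 1 gives a necessary and sufficient condition.

**Theorem 2.** *Let $V=V_0e^{-\sqrt2\ell\varphi}$ with $\ell>1$, and consider a solution of the form (1) which is not of Bianchi type I. It isotropises if and only if $\ell^2<2$. If $\ell^2>2$, even the shear parameter $\Sigma$ fails to tend uniformly to zero.*

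The outcome thus depends only on the slope. Below the threshold, waves of any amplitude are damped. At or above it, any wave prevents isotropisation, however weak it is initially.

## 5 Bianchi type VII₀ and quintessence

The diagonal type VII₀ metrics studied in [1] can be written
$$-dt^2+A^2dx^2+e^{2s}\Big[e^{\psi}(\cos x\,dy+\sin x\,dz)^2+e^{-\psi}(\cos x\,dz-\sin x\,dy)^2\Big],$$
where $A$, $s$ and $\psi$ depend on $t$. Put $h=ds/dt$ and $h_1=d\ln A/dt$. The Hamiltonian constraint is
$$h(h+2h_1)=V+\tfrac12\varphi_t^2+\tfrac14\psi_t^2+A^{-2}\sinh^2\psi>0 .$$
So $h$ and $h+2h_1$ have the same sign, which is also that of $6H=3h+(h+2h_1)$. Every initially expanding model is therefore a solution of the form (1). It reduces to type I only when $\psi\equiv0$. Theorems 1 and 2 give:

**Corollary.** *Under (H1)–(H3), every initially expanding diagonal Bianchi VII₀ model isotropises. For an exponential potential with $\ell>1$, such a model with $\psi\not\equiv0$ isotropises if and only if $\ell^2<2$.*

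The isotropising models have $V/3H^2\to1-\ell_0^2/3\ne0$, so they belong to class 1 of [1]. They contradict the necessary condition $\ell^2<1$ stated there.

The discrepancy comes from the curvature variables $w_\pm$ of [1], which are proportional to $e^{\pm\psi}/(AH)$. That paper concludes that they remain bounded near isotropy. In our solutions $Ah=L/2\pi\to0$, so both diverge. Their difference, which is what enters the constraint, is of the order of $c|Z_x|$ and tends to zero. The same escape to infinity was found for perfect fluids in [11].

Finally, the ratio of the pressure of the field to its density tends to
$$\frac{\ell_0^2-\nu_0}{\ell_0^2+\nu_0}=\tfrac23\ell_0^2-1\in\big(-\tfrac13,\tfrac13\big).$$
The expansion is decelerated, and for $\ell_0^2>3/2$ the pressure is positive. A curved model can therefore isotropise with neither acceleration nor quintessence. The threshold $\ell^2=2$ corresponds to the equation of state of radiation, as in [11].

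## 6 General conclusion and perspectives

The results are gathered in the table. They hold for all Gowdy solutions of the form (1) other than Bianchi type I, and in particular for type VII₀.

| Potential | Isotropisation | Late behaviour |
|---|---|---|
| (H1)–(H3), so $1<\ell_0^2<2$ | every solution | flat limit, $Ht\to\ell_0^{-2}$, $V\propto t^{-2}$ |
| exponential, $\ell^2=2$ | no solution | condition 3 or 4 fails |
| exponential, $\ell^2>2$ | no solution | condition 3 fails |

The proof of Theorem 1 is global in space. It uses that light goes round the Universe and that $X(s,\cdot)$ is a closed curve. The second property fails for the types II and VI₀, so nothing here conflicts with the conclusions of [1] for them.

Several questions remain. We have controlled the metric and the expansion tensor but not the Weyl tensor, and [11] suggests that the latter can diverge relative to $H^2$ when $\ell_0^2>3/2$. We have not treated the borderline $\ell_0^2=1$, nor determined the final state for $\ell^2\ge2$. It would also be useful to require (H1) only for large $\varphi$, and to allow a non-zero twist.
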